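# On the limits of learning in infinite state spaces: a sharp threshold for online stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when an agent can learn to stabilize an infinite state space Markov Decision Process from a single trajectory, with no simulator, no stabilizing policy and no Lyapunov function. The process has bounded jumps and $k$ unknown transition laws. Suppose that a controller who knows these laws can empty the system from size $n$ in time $O(n^\lambda)$, with failure probability $\exp(-cn^h)$. We show that the threshold for learning is
$$h=\lambda-\lambda^{1-k}.$$
Above it, one algorithm without tuning parameters is stable. Below it, there is a queueing network on which every algorithm, local or not, is transient for almost every parameter. On the linear time scale, we prove that every fluid-stabilizable network can be stabilized online and driven to its optimal average cost. In contrast, a linear expected emptying time does not make learning possible, even with a single unknown Bernoulli parameter.

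## 1 Introduction

An agent that controls a queueing network while learning it pays for its mistakes with longer queues. It must then recover from a region of the state space that it has never seen. Ayesta, Foss, Jonckheere and Puricelli [1] showed that this can defeat *local* algorithms, such as online Q-learning, which learn each state separately. They left open what nonlocal algorithms can achieve.

The positive results on countable state spaces that we know rely on additional help.

- A stabilizing policy is supplied to the agent in [2, 3], and a simulator in [3, 4].
- In [5], the optimal policy for each parameter is assumed to be geometrically ergodic under every other parameter.
- The algorithms of [6] use the structure of MaxWeight and BackPressure, and that of [7] truncates the queues.

We remove this help and keep only what makes nonlocal learning possible: finitely many unknown laws govern the whole state space. The question is whether a system that can be stabilized with known laws can also be stabilized with unknown ones. Our answer has three parts.

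1. In general it cannot. We find the threshold in terms of the speed and the reliability of an informed controller (Theorem 4.1).
2. Fluid stabilizability, the usual hypothesis of queueing theory, is sufficient. A linear expected emptying time is not (Theorem 4.2).
3. For fluid-stabilizable systems, the agent can also attain the optimal average cost (Theorem 4.3). This includes all the two-queue models of [1].

The threshold comes from a race. A failed attempt to empty the system can take it from size $n$ to size $n^\lambda$. If the agent's model gave that failure probability $\exp(-n^h)$, then the failure is informative: it multiplies the sample size of some unknown law by about $n^h$. When the $k$ laws take turns, the system grows from size $n^{\lambda^{1-k}}$ to size $n^\lambda$ between two turns of the same law. Information keeps up when $h>\lambda-\lambda^{1-k}$.

The closest precedent is in another model. For scalar nonlinear systems $y_{t+1}=\theta f(y_t)+u_t+w_{t+1}$, Guo [8] proved that adaptive stabilization has the critical growth exponent $4$; see [9, 10] for several unknown parameters. There the state can grow superlinearly in one step. Here jumps are bounded, and the obstruction involves a large deviation exponent. We are not aware of an earlier impossibility theorem of this kind for queueing networks with finitely many unknown probabilities.

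Several tools are borrowed. Optimism goes back to Kumar and Becker [11], and we use it through the extended value iteration of Jaksch, Ortner and Auer [12]. Lemma A.1 is a large deviation counterpart of the explore-or-exploit lemma of Kearns and Singh [13]. The embedding of counter machines in orthant walks is due to Gamarnik [14], who used it to prove undecidability. Theorem 4.3 combines our stabilizer with forced sampling [15] and occupation measures [16].

Section 2 introduces the setting and the learning rule. Section 3 constructs the network on which learning fails. Section 4 states the main results and outlines their proofs, and Section 5 discusses their scope. The Appendix contains all the proofs.

## 2 Main setting

### 2.1 Model 1: finitely many unknown laws

We write $|x|$ for the $l_1$ norm. The letters $C,c$ denote positive constants, which may depend on the model and on its parameter.

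**Model 1.** The state space is a set $\mathcal S\subset\mathbb Z_+^d$ containing $0$, and the action space $\mathcal A$ is finite. Each pair $(x,a)$ has a *type* $\iota(x,a)\in\{0,1,\dots,k\}$, where $k\ge1$.

- Each type $i\ge1$ has a finite set $W_i$ of outcomes and a law $\theta_i$ on $W_i$ with positive masses. When a pair $(x,a)$ of type $i$ is used, an outcome $w\sim\theta_i$ is drawn independently of the past. The agent observes $w$, and the next state is $F(x,a,w)\in\mathcal S$.
- Pairs of type $0$ follow a fixed transition kernel.
- Jumps are bounded: $|X_{t+1}-X_t|\le B$ for some $B\ge1$.

We call $\theta=(\theta_1,\dots,\theta_k)$ the *parameter* and everything else the *structure*. A *policy* is any rule, possibly randomized, that chooses actions from the observed history. It may be designed for the true $\theta$. An *algorithm* is a policy that depends on the structure only.

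Let $\tau=\inf\{t\ge0:X_t=0\}$.

**Definition 2.1.**

- An algorithm is *stable at $\theta$* if there is $A$ such that, for every $r\ge1$ and some $C_r$,
$$\mathbb E_{\theta,x}\,\tau^r\le C_r(2+|x|)^{Ar}\qquad\text{for all }x\in\mathcal S.\tag{2.1}$$
- An algorithm is *transient at $\theta$* if, started from $0$, it has positive probability that $X_t\ne0$ for all $t\ge1$ and $\liminf_t|X_t|/t>0$.

Restarting a stable algorithm after each visit to $0$ gives a regenerative process whose cycle lengths have all moments. In particular, all long-run moments of $|X_t|$ are finite.

The ability of an informed controller is measured by
$$\varepsilon_\theta(n,L)=\sup_{x\in\mathcal S,\ |x|\le n}\ \inf_\pi\ \mathbb P^\pi_{\theta,x}(\tau>L),$$
where the infimum is over all policies.

**Definition 2.2.** Let $\lambda\ge1$ and $h>0$. The parameter $\theta$ is

- *$(\lambda,h)$-stabilizable* if there are $C,c$ with $\varepsilon_\theta(n,Cn^\lambda)\le\exp(-cn^h)$ for all large $n$;
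- *fluid-stabilizable* if there is $C$ with $\varepsilon_\theta(n,Cn)\to0$ as $n\to\infty$.

Both conditions concern the true parameter alone. Nearby parameters need not be stabilizable.

### 2.2 Queueing networks

We call Model 1 a *queueing network* if it is face-homogeneous. This means that the type, the jump $F(x,a,w)-x$ and the jump law of type $0$ depend on $x$ only through the set $\{j:x_j>0\}$ of nonempty queues. This is the $d$-dimensional form of the homogeneity assumed in [1].

**Lemma 2.1.**

(i) Every instance of [1, Model 1], including its load balancing and server allocation examples, is $(1,1)$-stabilizable.

(ii) Suppose that $0$ can be reached from every state and that, for some integer $T$,
$$\sup_{|x|\le n}\ \inf_\pi\ \mathbb E^\pi_{\theta,x}|X_{Tn}|=o(n).$$
Then $\theta$ is fluid-stabilizable.

An estimate of the kind in (ii) is what a stable fluid model provides [17], which explains the name. The lemma is proved in Appendix E.

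### 2.3 Nonlocal Q-iteration

The learning rule shares observations among all states of the same type. It plans optimistically to empty the system, and it gradually loses confidence in old estimates.

**Definition 2.3 (Run).** A run is specified by sizes $n_1,\dots,n_{J+1}$ with $n_1\ge1$ and $n_{j+1}\ge2n_j$, gains $K_1,\dots,K_J\ge1$, and a number $\beta\ge1$. It starts from a state with $|x|\le n_1$ and stops as soon as $0$ is reached.

For each type $i\ge1$, the run keeps an estimate $\hat\theta_i$, initially uniform, and a precision $\nu_i$, initially $1$. It consists of $J$ stages. Stage $j$ lasts $L_j=\lfloor n_{j+1}/(2B)\rfloor$ steps and proceeds as follows.

1. *Plausible laws.* Let $\mathcal C_i$ be the set of laws $q$ on $W_i$ with
$$\|q-\hat\theta_i\|_\infty\le\nu_i^{-1/2},\qquad \min_wq(w)\ge1/\beta .$$
If this set is empty, take $\mathcal C_i=\{\hat\theta_i\}$.

2. *Planning.* Put $V_0(x)=\mathbf 1\{x\ne0\}$ and $V_s(0)=0$. For $x\neq0$ and $s\ge1$, put
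$$Q_s(x,a)=\min_{q\in\mathcal C_{\iota(x,a)}}\sum_wq(w)V_{s-1}(F(x,a,w)),\qquad V_s(x)=\min_aQ_s(x,a).$$
For type $0$, $Q_s$ is the expectation of $V_{s-1}$ under the known kernel. With $s$ steps left in the stage, apply an action minimizing $Q_s(X_t,\cdot)$.

3. *Update.* Let $N_i=\lceil\beta K_j\nu_i\rceil$. If type $i$ was used at least $N_i$ times during the stage, it is *refreshed*: $\hat\theta_i$ becomes the empirical law of the first $N_i$ of these outcomes, and $\nu_i$ becomes $K_j\nu_i$. Otherwise $\nu_i$ becomes $\max(1,\nu_i/2)$.

Since $n_j+BL_j\le n_{j+1}$, stage $j$ starts from a state with $|x|\le n_j$. Our algorithms are fixed sequences of runs, listed in Appendix B.

## 3 Model 2: a network that tests its controller

A *counter program* has finitely many lines and finitely many counters with values in $\mathbb Z_+$. A line increments a counter, decrements a positive counter, or branches. A branch is decided by whether a counter is zero, by the action $a\in\{0,1\}$, or by a toss of one of $k$ coins. In this section and in Appendix C, $\theta_i$ denotes the probability that coin $i$ shows heads.

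Give one queue to each counter and one to each line, and keep a single job in the queue of the current line. The result is a queueing network with $B=3$. Tosses of coin $i$ have type $i$, and all other moves are deterministic and have type $0$. From the empty state, the job is inserted at the first line. To *halt*, the program empties its counters and removes the job. We let $\mathcal S$ be the set of states reachable from $0$.

Write
$$h_k(\lambda)=\lambda-\lambda^{1-k}.$$

**Model 2.** Fix $k\ge1$ and a rational $\lambda\ge1$, and put $h=h_k(\lambda)$. The main counters are $u,v,b,\ell_1,\dots,\ell_k$, all initially zero. We call $u$ the *level*. The program repeats the following *round*.

- **R1.** Set $v\leftarrow u$.
- **R2.** Add $2^u$ to $b$, set $u\leftarrow u+1$, and read an action. If the action is $1$, set $v\leftarrow u$. Repeat R2 until $u=\lceil\lambda v\rceil+57$.
- **R3.** Let $i$ be the next coin in cyclic order. Read $u$ actions as the binary digits of a guess $0.y_1\dots y_u$ for $\theta_i$. Put $g=\lceil hv\rceil$ and $\bar\ell=\ell_i$.
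- **R4.** For $m=1,2,\dots$, let $\ell=\bar\ell+g+28m$. If $\ell>u$, halt. Otherwise set $\ell_i\leftarrow\ell$ and toss coin $i$ exactly $2^\ell$ times. Let $H$ be the number of heads, and let $z$ be the integer with binary digits $y_1\dots y_\ell$. Test $m$ is *passed* if
$$|H-z|\le\eta_m:=2^{\lceil(\ell+g)/2\rceil+m+4}.$$
At the first failed test, begin a new round.

The counter $b$ keeps the size of the state comparable to $2^u$. In R2, the controller can buy a more tolerant test at the price of a larger state. In R4, sampling stops at the first failure, so a poor guess earns little information.

**Proposition 3.1.** Let $\theta\in(0,1)^k$ in Model 2.

- If $\lambda>1$, then $\theta$ is $(\lambda,h_k(\lambda))$-stabilizable.
- If $\lambda=1$, then some policy satisfies $\mathbb E_{\theta,x}\tau^2\le C(1+|x|)^2$ for all $x\in\mathcal S$.

**Proposition 3.2.** In Model 2, every algorithm is transient at Lebesgue-almost every $\theta\in[\frac14,\frac34]^k$.

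The exceptional null set cannot be removed, since an algorithm can be designed for one particular $\theta$.

## 4 Main results

**Theorem 4.1 (The threshold).** Let $k\ge1$.

(a) For every structure with $k$ unknown laws, there is an algorithm that is stable at every $\theta$ that is $(\lambda,h)$-stabilizable for some $\lambda\ge1$ and $h>\lambda-\lambda^{1-k}$. The algorithm does not depend on $\lambda$, on $h$, or on the constants of Definition 2.2.

(b) Let $0<h<\lambda-\lambda^{1-k}$, or let $0<h=\lambda-\lambda^{1-k}$ with $\lambda$ rational. There is a queueing network with two actions and $k$ unknown coins in which every $\theta\in[\frac14,\frac34]^k$ is $(\lambda,h)$-stabilizable, and in which every algorithm is transient at almost every such $\theta$.

For one unknown law the threshold is $h=\lambda-1$. For $\lambda>1$ it increases to $\lambda$ as $k\to\infty$. At $\lambda=1$ it vanishes for every $k$, and the next theorem examines this point more closely.

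**Theorem 4.2 (The linear time scale).**

(a) For every structure, there is an algorithm that is stable at every fluid-stabilizable $\theta$.

(b) There is a queueing network with two actions and one unknown coin with the following properties. For every $\theta\in[\frac14,\frac34]$, some policy satisfies $\mathbb E_{\theta,x}\tau^2\le C(1+|x|)^2$ for all $x$. Yet every algorithm is transient at almost every such $\theta$.

Now let $c(x,a)$ be a known cost with $C^{-1}|x|^p\le c(x,a)\le C(1+|x|)^p$ for some $p\ge1$. The optimal average cost is
$$\rho^*=\inf_\pi\ \liminf_{T\to\infty}\frac1T\,\mathbb E^\pi_{\theta,0}\sum_{t<T}c(X_t,A_t).$$
A *cycle* is a policy started at $0$, together with a stopping time $\sigma\ge1$ that has all moments and satisfies $X_\sigma=0$. Let $\rho_{\rm cyc}$ be the infimum over cycles of $\mathbb E\sum_{t<\sigma}c(X_t,A_t)\,/\,\mathbb E\sigma$.

**Theorem 4.3 (Optimality).** From any algorithm one can build a second algorithm with the following property. At every $\theta$ where the first is stable, and from every initial state, the second satisfies
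$$\limsup_{T\to\infty}\frac1T\sum_{t<T}c(X_t,A_t)\le\rho_{\rm cyc}\qquad\text{a.s.}$$
If $\theta$ is fluid-stabilizable, then $\rho_{\rm cyc}=\rho^*$. Consequently, one algorithm attains the optimal average cost at every fluid-stabilizable $\theta$.

**Remark 4.1.** For a queueing network, the algorithms of Theorems 4.2(a) and 4.3 need no information about the dynamics beyond $d$, $\mathcal A$ and $B$; see the end of Appendix B.

**Main steps of the proofs.**

1. If its estimates are accurate, a stage very probably either empties the system or refreshes some type. This follows from a supermartingale built from $\sqrt{V_s}$ (Lemma A.1).
2. A precision cannot exceed the number of available samples. Above the threshold, this limits the number of refreshes (Proposition A.1). On the linear scale, the halving of precisions also repairs inaccurate estimates quickly (Proposition A.2).
3. A badly tuned run costs only time and size. We can therefore try all tunings in a fixed order (Appendix B).
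4. In Model 2, we follow the gap between the level and the logarithm of the sample size of each coin. Under a uniform prior this gap drifts upward, whatever the agent does. The system can only halt by closing a gap (Appendix C).
5. The stabilizer provides resets to $0$. This reduces average cost optimization to a comparison of countably many i.i.d. sequences of cycles (Appendix D).

## 5 Conclusion, extensions and future work

Sharing information between states removes the obstruction found in [1] for every fluid-stabilizable network. For general stabilizable networks, a second obstruction remains, and it applies to all algorithms. Theorem 4.1 locates it.

Our results concern what is possible. The algorithms estimate transition laws, so they are model-based, and their constants are far from practical. The networks in the negative results are engineered and have many queues. We give no rate in Theorem 4.3, and Theorem 4.1 does not cover equality for irrational $\lambda$. It would be interesting to find the smallest dimension in which learning can fail, and to prove Theorem 4.2(a) for an incremental model-free update.

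## Appendix A. Analysis of one run

### A.1 Wasted and invalid stages

Fix $\theta$. Put $\omega=\sum_i|W_i|$ and $\theta_{\min}=\min_{i,w}\theta_i(w)$. Throughout, $\beta$ is large enough that
$$\beta\ge1/\theta_{\min}\qquad\text{and}\qquad \exp\big(2\omega/(e^\beta-1)\big)\le2.\tag{A.1}$$

For each stage $j$ and type $i$, we read the outcomes from a separate i.i.d. sequence with law $\theta_i$. Let $\mathcal G_j$ be generated by the history up to the start of stage $j$ and by the entire sequences of the earlier stages.

A stage is *valid* if $\|\hat\theta_i-\theta_i\|_\infty\le\nu_i^{-1/2}$ for all $i$ at its start. It is *wasted* if it is valid and ends without reaching $0$ and without any refresh. The run *fails* if it completes all its stages without reaching $0$. In a failed run, every stage is invalid, is wasted, or contains a refresh.

**Lemma A.1.** Suppose that
$$\varepsilon_\theta(n_j,L_j)\le\exp(-4\omega\beta^2K_j-2\beta).\tag{A.2}$$
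Then $\mathbb P(\text{stage }j\text{ is wasted}\mid\mathcal G_j)\le e^{-\beta}$.

*Proof.* Assume that the stage is valid, and count time from its start. By (A.1), $\theta_i\in\mathcal C_i$ for every $i$. By induction on $s$, it follows that $V_s(x)\le\inf_\pi\mathbb P^\pi_{\theta,x}(\tau>s)$. Hence $V_{L_j}(X_0)\le\varepsilon_\theta(n_j,L_j)$.

Every $q\in\mathcal C_i$ satisfies $\|q-\theta_i\|_\infty\le2\nu_i^{-1/2}$ and $q\ge1/\beta$. Therefore
$$\sum_w\frac{\theta_i(w)^2}{q(w)}=1+\sum_w\frac{(\theta_i(w)-q(w))^2}{q(w)}\le\exp\big(4\beta|W_i|/\nu_i\big).$$
Suppose that $s$ steps remain, the state is $x\ne0$, and the chosen action $a$ has type $i\ge1$. Let $q$ attain the minimum in $Q_s(x,a)$. By Cauchy–Schwarz,
$$\sum_w\theta_i(w)\sqrt{V_{s-1}(F(x,a,w))}\le\Big(\sum_w\frac{\theta_i(w)^2}{q(w)}\Big)^{1/2}\sqrt{V_s(x)}\le e^{2\beta|W_i|/\nu_i}\sqrt{V_s(x)}.$$
For type $0$, Jensen's inequality gives the same bound without the exponential factor.

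Let $M_i(t)$ be the number of uses of type $i$ in the first $t$ steps. We have shown that
$$Y_t=\sqrt{V_{L_j-t}(X_t)}\ \exp\Big(-\sum_i2\beta|W_i|M_i(t)/\nu_i\Big),$$
stopped on reaching $0$, is a nonnegative supermartingale. If the stage is wasted, then $V_0(X_{L_j})=1$ and $M_i(L_j)<\beta K_j\nu_i$ for all $i$. Thus $Y_{L_j}\ge\exp(-2\omega\beta^2K_j)$. By Markov's inequality, this has probability at most $\exp(2\omega\beta^2K_j)\,\varepsilon_\theta(n_j,L_j)^{1/2}\le e^{-\beta}$. ∎

**Lemma A.2.** There are nonnegative integer-valued, $\mathcal G_{j+1}$-measurable variables $D_j$ such that the number of invalid stages is at most $\sum_{j\le J}D_j$, and
$$\mathbb P(D_j\ge1\mid\mathcal G_j)\le2\omega e^{-2\beta},\qquad \mathbb E(e^{\beta D_j}\mid\mathcal G_j)\le2.$$

*Proof.* Put $D_j=0$ if stage $j$ is not started. Otherwise, fix $i$ and let $\nu=K_j\nu_i$, with $\nu_i$ taken at the start of the stage. Consider the first $N_i$ terms of the sequence for stage $j$ and type $i$, whether or not they are used. Let $\Delta$ be the sup-norm distance between their empirical law and $\theta_i$. Define
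$$D_{j,i}=\#\{s\ge1:\ \Delta>(2^{s-1}/\nu)^{1/2}\},\qquad D_j=\sum_iD_{j,i}.$$
Since $N_i\ge\beta\nu$, Hoeffding's inequality gives
$$\mathbb P(D_{j,i}\ge s\mid\mathcal G_j)\le2|W_i|e^{-\beta2^s}\le2|W_i|e^{-2\beta s}.$$
This proves the first bound. It also gives $\mathbb E(e^{\beta D_{j,i}}\mid\mathcal G_j)\le1+2|W_i|/(e^\beta-1)$. The $D_{j,i}$ are conditionally independent over $i$, so (A.1) gives the second bound.

Suppose that type $i$ makes stage $j'$ invalid. Then $\nu_i>1$, so type $i$ has been refreshed, say for the last time in stage $j$. Its precision at stage $j'$ is $2^{-(j'-j-1)}\nu$, with $\nu$ as above. Hence $s=j'-j$ is counted in $D_{j,i}$. ∎

### A.2 Polynomial runs

A *tuning* is a pair of rationals $(\lambda',h')$ with $\lambda'>1$ and $h_k(\lambda')<h'<\lambda'$. The inequality $h'>h_k(\lambda')$ is equivalent to $(1-h'/\lambda')^{-1/k}>\lambda'$. So there is a least positive integer $J$ with
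$$h'(1-h'/\lambda')^{1-J/k}>\lambda'^{\,J}.\tag{A.3}$$
The *polynomial run from $n$* with this tuning uses
$$n_j=n^{\lambda'^{\,j-1}},\qquad K_j=n_j^{h'},\qquad\beta=(\log n)^3.$$
It is defined for $n\ge8$ with $n^{\lambda'-1}\ge2$.

**Proposition A.1.** Let $\theta$ be $(\lambda,h)$-stabilizable with $h>h_k(\lambda)$. There is a tuning such that, for all large $n$, the polynomial run from $n$ fails with probability at most $(J+1)\exp(-(\log n)^3)$. The bound is uniform over initial states $|x|\le n$.

*Proof.* The function $h_k$ is continuous, so there is a tuning with $\lambda'>\lambda$ and $h'<h$. For large $n$, (A.1) holds, $\beta\ge2^J$, and $L_j\ge Cn_j^\lambda$. Moreover $cn_j^h\ge4\omega\beta^2K_j+2\beta$, so (A.2) holds for every $j$. By Lemmas A.1 and A.2, the probability that some stage is wasted or invalid is at most $J(e^{-\beta}+2\omega e^{-2\beta})\le(J+1)e^{-\beta}$.

It remains to show that the $J$ stages cannot all contain a refresh. If they do, some type $i$ is refreshed in stages $j_1<\dots<j_r$ with $r\ge J/k$. Put
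$$y_s=h'\sum_{l\le s}\lambda'^{\,j_l-1}.$$
After the $s$-th refresh we have $\nu_i\ge2^{-J}n^{y_s}$. The refresh used at least $\beta\nu_i$ samples from a single stage, so $\beta\nu_i\le L_{j_s}\le n^{\lambda'^{\,j_s}}$. As $\beta\ge2^J$, we obtain $y_s\le\lambda'^{\,j_s}$. Consequently
$$y_s-y_{s-1}=\frac{h'}{\lambda'}\,\lambda'^{\,j_s}\ge\frac{h'}{\lambda'}\,y_s .$$
Since $y_1\ge h'$, iteration gives
$$\lambda'^{\,J}\ge y_r\ge h'(1-h'/\lambda')^{1-r}\ge h'(1-h'/\lambda')^{1-J/k}.$$
This contradicts (A.3). ∎

### A.3 Geometric runs

Let $m\ge1$ and $\log_2n\ge m2^m$. The *geometric run of order $m$ from $n$* uses
$$J=\Big\lceil\frac{\log_2n}{m2^m}\Big\rceil,\qquad n_j=2^{m(j-1)}n,\qquad K_j=K=2^{9km2^m},\qquad\beta=8^m.$$
Its final size satisfies
$$n_{J+1}\le2^mn^{1+2^{-m}}\le n^{1+2^{1-m}}.\tag{A.4}$$

**Proposition A.2.** Let $\theta$ be fluid-stabilizable. For every sufficiently large $m$ and all $n\ge n_0(m)$, this run fails with probability at most $n^{-m}$. The bound is uniform over initial states $|x|\le n$.

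*Proof.* Take $m\ge2$ so large that (A.1) holds and $2^m\ge4BC$, with $C$ from Definition 2.2. Then $L_j\ge Cn_j$ for large $n$. The right side of (A.2) depends only on $m$, so (A.2) holds for all $j$ once $n\ge n_0(m)$.

Let $R$ be the total number of refreshes in a failed run. At the end of the run,
$$R\log_2K-kJ\le\sum_i\log_2\nu_i\le k\log_2n_{J+1}\le kJ(m+m2^m).$$
Hence $R\le J/3$. A failed run therefore has at least $J/3$ wasted stages or at least $J/3$ invalid stages.

By Lemma A.1, $\mathbb E(\exp(\beta\mathbf 1\{\text{stage }j\text{ is wasted}\})\mid\mathcal G_j)\le2$. Lemma A.2 gives the same bound for $e^{\beta D_j}$. By Markov's inequality, the run fails with probability at most
$$2\cdot2^Je^{-\beta J/3}\le e^{-\beta J/4}\le\exp\big(-4^{m-1}m^{-1}\log_2n\big)\le n^{-m}.\qquad∎$$

## Appendix B. Proof of Theorems 4.1(a) and 4.2(a)

The algorithm keeps a deterministic number $n$, called the *bound*, which dominates both $|X_t|$ and the elapsed time. Initially $n=|X_0|+8$. Each run starts afresh with $n_1$ equal to the current bound, and afterwards the bound is $n_{J+1}$.

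Runs are grouped into *sweeps*. After a sweep that began with bound $n$, the bound is raised to $\Phi(n)$. The two algorithms differ in their sweeps.

**The algorithm of Theorem 4.1(a).** List all tunings in a fixed order. The $l$-th tuning raises the bound to the power $A_l=\lambda'^{\,J}$. A sweep from $n$ executes the longest initial segment of the list with $A_1\cdots A_l\le\log n$, skipping any run that is not defined. We take $\Phi(n)=n^{\log n}$.

**The algorithm of Theorem 4.2(a).** A sweep from $n$ executes the geometric runs of orders $m=1,2,\dots$ with $m2^m\le\log_2n$. Since $\prod_{m\ge1}(1+2^{1-m})\le e^2<8$, (A.4) allows us to take $\Phi(n)=n^8$.

Let $n^{(1)}=|X_0|+8$ and $n^{(s+1)}=\Phi(n^{(s)})$. In both cases $n^{(s+1)}\ge(n^{(s)})^2$. We claim that there is $A$ such that, for each $\gamma>0$ and some $n_0(\gamma)$,
$$\mathbb P\big(\tau>(n^{(s)})^A\big)\le(n^{(s+1)})^{-\gamma}\qquad\text{whenever }n^{(s)}\ge n_0(\gamma).\tag{B.1}$$

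For the first algorithm, let the tuning of Proposition A.1 have index $l$, and put $A=A_1\cdots A_l$. A sweep from a large $n$ contains this run and completes it by time $n^A$. The run starts from a bound of at least $n$. It therefore fails with probability at most $(J+1)e^{-(\log n)^3}$, which is at most $\Phi(n)^{-\gamma}$ for large $n$.

For the second algorithm, take $A=8$ and apply Proposition A.2 with a sufficiently large $m\ge8\gamma$. This proves (B.1).

Given $r$, take $\gamma=Ar+1$, and let $s_0$ be the first index with $n^{(s_0)}\ge n_0(\gamma)$. Then $n^{(s_0)}\le\max\{n^{(1)},\Phi(n_0(\gamma))\}$, and
$$\mathbb E\tau^r\le(n^{(s_0)})^{Ar}+\sum_{s\ge s_0}(n^{(s+1)})^{Ar}\,\mathbb P\big(\tau>(n^{(s)})^A\big)\le(n^{(s_0)})^{Ar}+1.$$
This gives (2.1). ∎

*Justification of Remark 4.1.* In a queueing network, take each pair (face, action) as a type and the jump as its outcome. Only the supports of the jump laws remain to be specified. There are finitely many possibilities, say $P$. Execute each geometric run once for each possibility, and act arbitrarily for the rest of a run if its supports are contradicted. The other runs enter the proof only through their effect on the bound, so the proof holds with $8^P$ in place of $8$. The construction in Appendix D uses no further information about the dynamics.

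## Appendix C. Proof of Theorems 4.1(b) and 4.2(b)

### C.1 Implementation of Model 2

With a fixed number of auxiliary counters, integers of size at most $N$ can be copied, added, subtracted, compared, doubled and halved with remainder in $O(N)$ steps. Repeated doubling computes $2^u$ in $O(2^u)$ steps. The arithmetic on exponents takes time polynomial in $u$, because $\lambda$ and $h$ are rational.

The guess is entered in the order $y_u,\dots,y_1$ and is stored as the integer $\sum_sy_s2^{s-1}$. Repeated halving releases the digits in the order $y_1,y_2,\dots$, and $z$ is extended by $z\leftarrow2z+y_s$. The costs of these operations form geometric series, so they total $O(2^u)$ in a round. Also
$$\eta_m\le2^{\ell-13m+5}\le2^{\ell-8},\tag{C.1}$$
so a test with $2^\ell$ tosses takes $O(2^\ell)$ steps, apart from the arithmetic on exponents. Auxiliary counters are cleared after use.

It follows that one pass through R2 at level $u$ takes $O(2^u)$ steps, and so do R3 and R4 together. The level never decreases before halting. Each level is used by at most one pass through R2 and one pass through R3–R4. Since $b\ge2^u-1$, we have, after the first step and before halting,
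$$c2^u\le|X_t|\le C2^u.\tag{C.2}$$
In an excursion from $0$, the elapsed time at level $u$ is $O(2^u)$. Halting from a state $x$ takes $O(|x|)$ steps. In particular, a trajectory that never halts satisfies $\liminf_t|X_t|/t>0$.

### C.2 Proof of Proposition 3.1

The informed controller enters the binary digits of $\theta_i$ in R3. Then $|z-2^\ell\theta_i|\le1$, and failing test $m$ requires $|H-2^\ell\theta_i|\ge\eta_m/2$. By Hoeffding's inequality, the round ends in a failed test with probability at most
$$\sum_{m\ge1}2\exp\big(-\eta_m^2/2^{\ell+1}\big)\le\sum_{m\ge1}2\exp\big(-2^{g+2m+7}\big)\le\exp\big(-256\cdot2^{hv}\big).\tag{C.3}$$

Let $\lambda>1$ and $|x|\le n$. If the current round has no further action to read in R2, the controller waits for it to end. By (C.2), this takes $O(n)$ steps. Unless the system has emptied, the controller then applies action $1$ in R2, at least once and until $v\ge\log_2n$. Afterwards it applies action $0$ in R2 and guesses as above.

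We have $\log_2n\le v\le\log_2n+O(1)$, so the round ends at a level $u\le\lambda\log_2n+O(1)$. The total time is $O(n^\lambda)$. By (C.3), the failure probability is at most $\exp(-n^h)$.

Let $\lambda=1$, so that $h=0$. The controller always applies action $0$ in R2. The current round raises the level by at most $57$. Each later round raises it by exactly $57$ and fails with conditional probability at most $e^{-256}$. If $R$ later rounds are needed, then $\tau\le C(1+|x|)2^{57R}$ and $\mathbb P(R>j)\le e^{-256j}$. Since $2^{114}e^{-256}<1$, we get $\mathbb E\tau^2\le C(1+|x|)^2$. ∎

### C.3 Proof of Proposition 3.2

By Fubini's theorem, we may fix the internal randomness of the algorithm and assume that it is deterministic. By Section C.1, it suffices to show that
$$E=\{\theta\in[\tfrac14,\tfrac34]^k:\ \text{the program started from }0\text{ halts }\mathbb P_\theta\text{-a.s.}\}$$
has Lebesgue measure zero.

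**Step 1: the gaps.** Let $u_j,v_j$ be the values of $u,v$ in R3 of round $j$, with $u_j=0$ for $j\le0$. We have $v_j\ge u_{j-1}$ and $u_j\ge\lambda v_j+57$. Hence $u_{j-k}\le\lambda^{1-k}v_j$, and
$$u_j-u_{j-k}\ge hv_j+57\ge g+56.\tag{C.4}$$

Define the *gap* $\delta_i$ of coin $i$ as the level at its most recent round, minus $\ell_i$. Initially $\delta_i=0$, and always $\delta_i\ge0$. If round $j$ uses coin $i$, its gap before that round is $\delta_i=u_{j-k}-\bar\ell$. By (C.4),
$$u_j-\bar\ell-g\ge\delta_i+56.$$
In particular, the first test is always performed.

Let $M$ be the number of tests passed in the round. Then
$$u_j-\big(\bar\ell+g+28(M+1)\big)\ge\delta_i+28(1-M).\tag{C.5}$$
If the round ends in a failed test, the left side is the new gap. If the round halts, the left side is negative.

**Step 2: a history with large gaps.** By (C.1), any test is failed by one of the two outcomes "all heads" and "all tails". Fix an integer $\Delta\ge1$. Follow a history $\mathfrak h$ in which the first test fails in this way in each of the first $k\Delta$ rounds.

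The algorithm might remain in R2 forever along this history. In that case there is a non-halting trajectory with finitely many tosses, and $E$ is empty. Otherwise $\mathfrak h$ is finite and has positive probability for every $\theta\in(0,1)^k$. By (C.5), at its end
$$\delta_i\ge28\Delta\quad\text{and}\quad\ell_i\ge28\Delta\qquad\text{for all }i.$$

From now on we work under
$$\overline{\mathbb P}=\int_{(0,1)^k}\mathbb P_\theta(\,\cdot\mid\mathfrak h)\,d\theta .$$
Thus the prior is uniform at the end of $\mathfrak h$, and only later tosses are counted.

**Step 3: few tests are passed.** Consider a later round that uses coin $i$, and condition on the history up to the end of R3. Suppose that the coin has been tossed $N$ times since $\mathfrak h$, with $a$ heads. Earlier tests of this coin had sizes that are distinct powers of two. So either $N=0$ or $2^{28\Delta}\le N\le2^{\bar\ell+1}$.

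Call the round *regular* if $N=0$ or $a/N\in[\frac18,\frac78]$. The conditional density of $\theta_i$ is
$$f(\vartheta)=(N+1)\binom Na\vartheta^a(1-\vartheta)^{N-a}.$$
In a regular round with $N>0$, Stirling's bounds give
$$\|f\|_\infty\le(N+1)\sqrt{\frac N{2\pi a(N-a)}}\le2.5\sqrt N\le4\cdot2^{\bar\ell/2}.$$
The final bound also holds when $N=0$.

Draw the tosses of all scheduled tests in advance. Each binomial probability $\mathbb P_\theta(H=y)$ in a test of size $2^\ell$ has integral $1/(2^\ell+1)$ over $\theta_i\in(0,1)$. Hence $H$ takes any given value with conditional probability at most $\|f\|_\infty2^{-\ell}$. The target $z$ is already determined by the guess. Therefore, in a regular round,
$$\overline{\mathbb P}(M\ge m\mid\text{history})\le(2\eta_m+1)\,4\cdot2^{\bar\ell/2-\ell}\le2^{\,9+m+(\bar\ell+g-\ell)/2}=2^{9-13m}\le4^{-m}.$$
It follows that
$$\overline{\mathbb E}\big(2^{M-1}\mid\text{history}\big)\le\tfrac12\Big(1+\sum_{m\ge1}2^{m-1}4^{-m}\Big)<1.\tag{C.6}$$

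**Step 4: conclusion.** For each coin $i$, form the product of the factors $2^{M-1}$ over its rounds after $\mathfrak h$. Stop the product before the first irregular round. By (C.6), it is a nonnegative supermartingale starting at $1$.

By (C.5), halting in a round of coin $i$ requires the sum of $M-1$ over its rounds to exceed $\Delta$. By the maximal inequality, halting with all rounds regular has $\overline{\mathbb P}$-probability at most $k2^{-\Delta}$.

For $\theta\in[\frac14,\frac34]^k$, Hoeffding's inequality bounds the probability of an irregular round by $2k\sum_{N\ge2^{28\Delta}}e^{-N/32}$. Finally, if $\theta\in E$, the program halts almost surely given $\mathfrak h$. Therefore
$$\operatorname{Leb}(E)\le k2^{-\Delta}+2k\sum_{N\ge2^{28\Delta}}e^{-N/32}.$$
Letting $\Delta\to\infty$ completes the proof. ∎

### C.4 Proof of the two statements

Under the assumptions of Theorem 4.1(b), there is a rational $\lambda'\in(1,\lambda]$ with $h\le h_k(\lambda')$. A $(\lambda',h_k(\lambda'))$-stabilizable parameter is also $(\lambda,h)$-stabilizable. Apply Propositions 3.1 and 3.2 to Model 2 with $\lambda'$.

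For Theorem 4.2(b), apply them with $k=1$ and $\lambda=1$. ∎

## Appendix D. Proof of Theorem 4.3

Call the given algorithm the *stabilizer*, and fix $\theta$ at which it is stable. We first use it to reach $0$.

**Step 1: countably many cycles suffice.** An *opening of depth $l$* is a deterministic policy started at $0$, with a stopping rule that takes values in $\{1,\dots,l\}$. There are finitely many openings of each depth. Enumerate them so that the $l$-th has depth at most $l$.

A *trial* of an opening consists of that opening, followed by a fresh copy of the stabilizer until $0$ is reached. Trials of the $l$-th opening are i.i.d., with cost $Y_l$ and length $Z_l\ge1$. An opening of depth $l$ ends in a state with $|x|\le Bl$, and $Y_l\le CZ_l(1+BZ_l)^p$. So (2.1) gives
$$\mathbb E(Y_l+Z_l)^2\le Cl^{A'}\tag{D.1}$$
for some $A'$.

Put $\rho_l=\mathbb EY_l/\mathbb EZ_l$. We claim that $\inf_l\rho_l\le\rho_{\rm cyc}$. Take any cycle, interrupt it at time $l$ if $\sigma>l$, and finish with the stabilizer. The added expected cost is at most a fixed power of $l$ times $C\,\mathbb P(\sigma>l)$. This tends to zero because $\sigma$ has all moments. The expected length is at least $\mathbb E(\sigma\wedge l)$, which tends to $\mathbb E\sigma$. The interrupted cycle is a mixture of trials of finitely many openings, and one of them has a ratio no larger than that of the mixture. This proves the claim.

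**Step 2: choosing among the openings.** In epoch $s=1,2,\dots$, the algorithm performs $2^s$ trials of each of the first $s$ openings. It selects the opening $l_s$ with the smallest empirical ratio of cost to length. It then performs $4^s$ further trials of $l_s$.

By (D.1), the inequalities of Chebyshev and Kolmogorov, and the Borel–Cantelli lemma, almost surely the following hold for all large $s$:

- all the empirical means in the first part of the epoch are within $(3/4)^s$ of their expectations;
- all partial sums of costs and lengths in the second part are within $3^s$ of their conditional expectations given $l_s$.

Indeed, the exceptional probabilities are bounded by a polynomial in $s$ times $(8/9)^s$ and $(4/9)^s$, respectively.

The first property and (D.1) imply that $\rho_{l_s}\to\inf_l\rho_l$, and that the first part of the epoch costs $O(3^s)$. Now consider the first $T'$ steps of the second part, and suppose that they contain $j$ complete trials. Then $T'\ge j\,\mathbb EZ_{l_s}-3^s$, and their cost is at most
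$$(j+1)\,\mathbb EY_{l_s}+3^s\le\rho_{l_s}T'+O(3^s).$$
At any time $T$ in epoch $s$ we have $T\ge4^{s-1}$. Summing over epochs shows that the upper limit of the average cost is at most $\inf_l\rho_l\le\rho_{\rm cyc}$.

**Step 3: an informed return policy.** From now on $\theta$ is fluid-stabilizable, with constant $C$. Put $G=1+BC$, and choose $n_0\ge1$ such that $\varepsilon_\theta(n,Cn)\le G^{-p-2}$ for all $n\ge n_0$.

From a state $x$, make successive optimal attempts to reach $0$ with horizons $Cn_j$, where $n_j=G^{j-1}\max(|x|,n_0)$. Attempt $j$ starts at size at most $n_j$ and costs $O(n_j^{p+1})$. The expected total cost is therefore at most $C'(1+|x|)^{p+1}$. The conditional failure probabilities tend to zero, so the duration has all moments. Call this the *return policy*.

**Step 4: $\rho_{\rm cyc}=\rho^*$.** Repeating a cycle shows that $\rho^*\le\rho_{\rm cyc}$. Conversely, take a policy started at $0$ whose expected average cost has lower limit $\rho<\infty$.

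Along a subsequence attaining this limit, the expected empirical distributions of $(X_t,A_t)$ are tight, since $c(x,a)\ge C^{-1}|x|^p$. A limit point $\mu$ satisfies $\sum c(x,a)\mu(x,a)\le\rho$. It also satisfies the balance equations, which involve only finite sums because jumps are bounded.

Hence the state marginal of $\mu$ is invariant for the stationary policy $\pi'(a\mid x)\propto\mu(x,a)$. Some positive recurrent class charged by $\mu$ has mean cost at most $\rho$. Fix a state $z$ in this class. It can be reached from $0$ with positive probability. Let $\sigma_N$ be the time of the $N$-th return to $z$ under $\pi'$.

Build a cycle in three parts.

1. Try to follow a fixed path from $0$ to $z$. After each miss, use the return policy and try again. The duration has all moments, and the expected cost is a constant $c_1$.
2. From $z$, follow $\pi'$ until time $\sigma_N\wedge T$.
3. Use the return policy.

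Let $Y$ be the cost of following $\pi'$ from $z$ up to time $\sigma_N$. Then $\mathbb EY\le\rho\,\mathbb E\sigma_N<\infty$, and
$$\rho_{\rm cyc}\le\frac{c_1+\mathbb EY+C'\,\mathbb E(1+|X_{\sigma_N\wedge T}|)^{p+1}}{\mathbb E(\sigma_N\wedge T)}.$$
A path from $z$ that reaches a large size $R$ spends at least $cR$ steps at sizes above $R/2$. Thus $\max_{t\le\sigma_N}(1+|X_t|)^{p+1}\le C(1+Y)$. By dominated convergence, letting $T\to\infty$ gives
$$\rho_{\rm cyc}\le\rho+\frac{c_1+C'(1+|z|)^{p+1}}{\mathbb E\sigma_N}.$$
Letting $N\to\infty$ gives $\rho_{\rm cyc}\le\rho$. The last assertion of the theorem now follows from Theorem 4.2(a). ∎

## Appendix E. Proof of Lemma 2.1

(i) In [1, Model 1], the state space is $\mathbb Z_+^2$ and jumps are to nearest neighbours. Some $v\in\mathbb R_+^2$ has a negative inner product with the drift of the green action on each of the three faces other than $\{0\}$. On the horizontal axis the vertical drift is nonnegative, so $v_1>0$. Similarly $v_2>0$.

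Under the green action, $\langle X_t,v\rangle$ is nonnegative, has bounded increments, and has drift at most $-c$ until time $\tau$. Azuma's inequality gives $\mathbb P_x(\tau>Cn)\le e^{-c'n}$ for $|x|\le n$ and a sufficiently large $C$.

(ii) For $|x|\ge n_0$, some policy achieves $\mathbb E_x|X_{T|x|}|\le|x|/2$. Iterating it reaches the ball $\{|y|<n_0\}$ in expected time at most $2T|x|$. From this finite ball, $0$ can be reached in a bounded number of steps with probability bounded away from zero. After a miss, the expected time to come back to the ball is bounded. Hence some policy has $\mathbb E_x\tau\le C(1+|x|)$.

Now start from $|x|\le n$, use the policy in the hypothesis for $Tn$ steps, and then use the policy just constructed. The remaining time to reach $0$ has mean $o(n)$, uniformly in $x$. By Markov's inequality, $\varepsilon_\theta(n,(T+1)n)\to0$. ∎
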